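\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\A{\mathbb{A}}
\newcommand\Zh{\hat{\mathbb{Z}}}
\newcommand\cP{\mathcal{P}}
\newcommand\cM{\mathcal{M}}
\newcommand\cX{\mathcal{X}}
\newcommand\fM{\mathfrak{M}}
\newcommand\bz{\mathbf{z}}
\newcommand\bb{\mathbf{b}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Arithmetic progressions in the fibres of $\sigma$ and $\varphi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
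Erd\H{o}s conjectured that Euler's function $\varphi$ is constant on arbitrarily long runs of consecutive integers. We treat the same problem for progressions of step $r$. For every $k$ and $\eps>0$ and almost every $r$, we find at least $r^{1-\eps}$ integers $n\le r$ with $\varphi(n)=\varphi(n+r)=\dots=\varphi(n+(k-1)r)$. The same holds for the sum of divisors $\sigma$, for almost all multiples $r$ of an absolute constant. In particular, $\sigma$ is constant on arbitrarily long arithmetic progressions. We take as input a lower bound for smooth shifted primes from recent preprints of OpenAI and of Li and Zhuang. The proof rests on a densification theorem for polynomially sparse multiplicative convolutions, which has polynomial bounds and needs no pseudorandom majorant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous results}

In 1945 Erd\H{o}s \cite{erdos45} made the following conjecture about Euler's function $\varphi$.

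\begin{conjecture}[Runs of equal totients]\label{erdos}
For every $k\ge2$ there are infinitely many $n$ with $\varphi(n)=\varphi(n+1)=\dots=\varphi(n+k-1)$.
\end{conjecture}

This is open even for $k=2$, as is the problem of Erd\H{o}s and Sierpi\'nski on the equation $\sigma(n)=\sigma(n+1)$ for the sum of divisors. Attention has therefore turned to the system
\begin{equation}\label{sys}
F(n)=F(n+r)=\dots=F(n+(k-1)r),
\end{equation}
where $F$ is $\varphi$ or $\sigma$ and the step $r\ge1$ may vary. Graham, Holt and Pomerance \cite{ghp} obtained a conditional result.

\begin{theorem}[Progressions of equal totients]\label{ghp}
Assume the prime tuples conjecture. Then for $F=\varphi$ and every $k$, the system \eqref{sys} is soluble for some $r\ge1$.
\end{theorem}

Their solutions are built from progressions whose terms all have the same prime factors. This forces every prime up to $k$ to divide $r$, so the construction reaches no odd step, and a vanishing proportion of all steps as $k$ grows. Ford \cite{ford} combined constructions of this kind with the work on bounded gaps between primes.

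\begin{theorem}[Equal values at bounded distance]\label{ford}
For $k=2$, the equation \eqref{sys} has infinitely many solutions for every multiple $r$ of $442720643463713815200$ if $F=\varphi$, and for a positive proportion of all $r$ if $F=\sigma$. For every $k$ there are distinct $h_1,\dots,h_k$ such that $\varphi(n+h_1)=\dots=\varphi(n+h_k)$ infinitely often.
\end{theorem}

The shifts $h_i$ here cannot be prescribed, even up to dilation. For $\sigma$ the method requires large sets of integers $a$ with a common value of $\sigma(a)/a$, and it is not known that arbitrarily large sets of this kind exist \cite[Conjecture A]{ford}. Thus even the prime tuples conjecture is not known to yield the analogue of Theorem \ref{ghp} for $\sigma$.

A different source of equal values goes back to Erd\H{o}s \cite{erdos35}: one multiplies together many primes $p$ for which $p\mp1$ is smooth. For $h\in\{-1,1\}$, let $\mathrm S(h)$ be the following statement.
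\begin{quote}
For each fixed $\delta>0$, there are at least $x^{1-o(1)}$ primes $p\in(x,5x]$ such that $p+h$ has no prime factor greater than $x^\delta$, as $x\to\infty$.
\end{quote}

\begin{theorem}[Smooth shifted primes]\label{smooth}
The statements $\mathrm S(-1)$ and $\mathrm S(1)$ hold.
\end{theorem}

The case $h=-1$ is \cite[Theorem 1.2]{openai}. The case $h=1$ is obtained in \cite[Theorem 1.4]{lz} by adapting that proof, and depends on its correctness. These statements produce subsets of $[1,N]$ of size $N^{1-o(1)}$ on which $F$ is constant. Size alone does not force progressions, since Behrend's sets are that large and contain no progression of length three.

\subsection{Main new result}

We say that a property holds for \emph{almost all} members of a set of integers if the exceptions have natural density zero.

\begin{theorem}[Progressions in fibres]\label{main}
Let $h\in\{-1,1\}$ be such that $\mathrm S(h)$ holds, and let $F\colon\N\to\N$ be multiplicative with $F(p)=p+h$ for all primes $p$. Then there is a natural number $q_F$, depending only on $F$, with the following property. For every $k\ge2$ and $\eps>0$, and for almost all multiples $r$ of $q_F$, the system \eqref{sys} has at least $r^{1-\eps}$ solutions $1\le n\le r$. Moreover $q_\varphi=1$.
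\end{theorem}

Together with Theorem \ref{smooth}, this gives the following.

\begin{corollary}\label{cor}
Let $k\ge2$.
\begin{itemize}
\item[(i)] Almost every natural number is the step of a $k$-term arithmetic progression on which $\varphi$ is constant.
\item[(ii)] Almost every multiple of the absolute constant $q_\sigma$ is the step of a $k$-term arithmetic progression on which $\sigma$ is constant.
\end{itemize}
\end{corollary}

For $\sigma$, the existence of even one such progression of each length appears to be new. For $\varphi$, the point is that there is no congruence condition on the step; for instance, almost all odd steps occur.

\begin{remark}
The papers \cite{openai} and \cite{lz} are unrefereed, and we have not verified their proofs. Corollary \ref{cor} depends on them. The implication in Theorem \ref{main} does not, and its proof uses $\mathrm S(h)$ only in Section \ref{weight-sec}. We say nothing about any individual $r$, so Conjecture \ref{erdos} itself remains open. We also do not determine $q_\sigma$, which is presumably $1$; see Section \ref{phi-sec}.
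\end{remark}

To prove Theorem \ref{main} we place on one fibre of $F$ a weight of density about $N^{-\eta}$ which factors as a multiplicative convolution at every scale. We then replace this weight by denser and denser models, until we reach one of bounded complexity. This is a transference argument in the sense of Green and Tao \cite{gt-primes}. As in the densification method of Conlon, Fox and Zhao \cite{cfz} and its version for Gowers norms in \cite{tz}, the aim is to test only against functions that are essentially bounded. Here there is no pseudorandom majorant, and the factorisation takes its place. The key estimate is a degree lowering inequality, whose proof uses the dual--difference interchange of Peluse and Prendiville \cite{pp}. It is a quantitative relative of the theorem of Frantzikinakis and Host \cite{fh} that aperiodic multiplicative functions are Gowers uniform.

We know very little about the distribution of the fibre in residue classes or short intervals, so the resulting main term could vanish. We make it positive by multiplying the $k$ terms by suitable integers on which $F$ agrees. These come from a theorem of Maynard, through an argument related to Elliott's work on the group generated by shifted primes \cite{elliott} and to Pollack's solutions of $\sigma(m)=\sigma(n)$ with $m/n$ near a given value \cite{pollack}.

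\section{Preliminary reductions}\label{prelim-sec}

Fix $h,F,k,\eps$ as in Theorem \ref{main}, with $\eps<1$. The letter $p$ denotes a prime, $e(\theta):=e^{2\pi\sqrt{-1}\theta}$, and the index $i$ runs over $0,\dots,k-1$. Implied constants may depend on all fixed data, including the parameters $\eta,P_0$ introduced below. However, implied constants \emph{in exponents} depend only on $k$.

We first define $q_F$. We need the following case of \cite[Theorem 3.1]{maynard}, whose hypothesis is supplied by the Bombieri--Vinogradov theorem. There is $K=K(k)$ such that, for any fixed admissible system of $K$ distinct linear forms with positive leading coefficients and all large $P$, there are $\gg P/\log^KP$ natural numbers $n\le P$ at which at least $k+1$ of the forms are prime.

Let $\Gamma_q:=\Q_{>0}\times(\Z/q\Z)^\times$. A \emph{pattern} modulo $q$ is a set of $k+1$ elements $(x_l,u_l)\in\Gamma_q$, with the $x_l$ distinct natural numbers, which has the following property: along some sequence $P\to\infty$, there are $P^{1-o(1)}$ natural numbers $n\le P$ for which every $x_ln-h$ is a prime congruent to $u_l$ modulo $q$. We say that such $n$ \emph{realise} the pattern. For them we have
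\begin{equation}\label{Fp}
F(x_ln-h)=x_ln.
\end{equation}
Let $H_q\le\Gamma_q$ be generated by all quotients of two elements of a common pattern.

\begin{lemma}\label{index}
Each $H_q$ has index at most $K^2$. There is $q_0$ such that $H_q$ is the preimage of $H_{q_0}$ whenever $q_0\mid q$.
\end{lemma}

\begin{proof}
For $b\in\{0,1\}$, and $x\in\N$ with $bx-h$ coprime to $q$, put $\gamma_b(x):=(x,bx-h)$. For any $K$ distinct such $x$, the forms $x(qn+b)-h$ are admissible: at a prime not dividing $q$ one can make $qn+b$ vanish. By Maynard's theorem and the pigeonhole principle, $k+1$ of the elements $\gamma_b(x)$ form a pattern. Hence $\gamma_b$ meets fewer than $K$ cosets of $H_q$.

Taking $b=0$, we see that the image of $\N\times\{1\}$ in $\Gamma_q/H_q$ has fewer than $K$ elements. It is thus a group, equal to the image of $\Q_{>0}\times\{1\}$. Every element of $\Gamma_q$ is the product of some $\gamma_1(x)$ and an element of $\Q_{>0}\times\{1\}$, so the index is at most $K^2$. If $q\mid q'$ then $H_{q'}$ lies in the preimage of $H_q$. We may therefore take any $q_0$ for which the index is maximal.
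\end{proof}

Let $\cX$ be the set of pairs $(\psi,\chi)$, with $\psi\colon\Q_{>0}\to S^1$ a homomorphism and $\chi$ a primitive Dirichlet character, such that all but finitely many primes $p$ satisfy
\begin{equation}\label{obstr}
\psi(F(p^m))\chi(p^m)=1\quad\text{for all }m\ge1.
\end{equation}
By \eqref{Fp}, such a pair annihilates $H_q$ whenever $q$ is divisible by $q_0$ and by the conductor of $\chi$. It is thus a character of $\Gamma_{q_0}/H_{q_0}$, and so $\cX$ is finite. We define $q_F$ to be the least common multiple of the conductors, and of the primes at which \eqref{obstr} fails, over all $(\psi,\chi)\in\cX$. This does not depend on $k$. We enlarge $q_0$ so that $k!\,q_F\mid q_0$, and put $H:=H_{q_0}$. In a statement such as $(x,u)\in H$, the second coordinate is to be reduced modulo $q_0$.

We will take limits in the ring $\A:=\R\times\Zh$, where $\Zh=\prod_p\Z_p$, equipped with the product of Lebesgue measure and Haar probability measure. Write $\iota_N(n):=(n/N,n)\in\A$.

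Let $E$ be the set of multiples $r$ of $q_F$ for which \eqref{sys} has fewer than $r^{1-\eps}$ solutions $1\le n\le r$. We assume that $E$ does not have density zero, and seek a contradiction. There is a sequence $R\to\infty$ along which $E_R:=E\cap[R,2R]$ has $\gg R$ elements. After passing to a subsequence we have the weak convergence
\[
\frac1R\sum_{r\in E_R}\delta_{\iota_R(r)}\to w(r)\,dr,
\]
where $0\le w\le1$ is supported on $[1,2]\times q_F\Zh$ and has positive integral.

Next we describe the weight. Fix $0<\eta<\eps/(10k)$, sufficiently small in terms of $k$. A \emph{block} of size $X\in\N$ is a probability measure $\mu$ on the integers in $[X,X+X/\log X]$ such that
\begin{equation}\label{spread}
\mu(d\Z)\le d^{-1+\eta}\quad\text{for all }d\in\N.
\end{equation}
A \emph{tower} is a sequence of blocks $\mu_1,\dots,\mu_J$, with sizes satisfying $X_1\ge e^{10}$ and $X_j^{3/2}\le X_{j+1}\le X_j^3$, such that integers in the supports of different blocks are coprime. The \emph{product} of some of these blocks is the law of the product of independent samples from them, and its size $A$ is the product of their sizes. Such a product is supported on $[A,1.4A]$ and again obeys \eqref{spread}. In particular, it gives each point mass at most $A^{-1+\eta}$.

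\begin{proposition}[Weights on a fibre]\label{weight}
Let $P_0\ge q_0$. There are $c_0\in(0,1)$ and a set $\cP$ of primes greater than $P_0$, with $|\cP\cap[1,x]|\ll x^{1-\eta/100}$, such that the following holds. For each large real $N$ there is a tower with $X_1=O(1)$ whose product $\mu^{(N)}$ is supported on $[c_0N,N]$. The integers in its support are composed of primes from $\cP$, and have a common value of $F$ and a common residue modulo $q_0$.
\end{proposition}

Let $\cM$ be the set of weak limit points of the measures $\iota_N\mu^{(N)}$ as $N\to\infty$. This is a compact set of probability measures on $[c_0,1]\times\Zh$.

A \emph{dilation} is an element $z=(y,au)\in\A$ with $y>0$, $a\in\N$ and $u\in\Zh^\times$; we call $a$ its \emph{norm}. We write $z\nu$ for the image of a measure $\nu$ under multiplication by $z$. Functions are treated as densities, so that
\[
zG(t,x)=y^{-1}a\,1_{a\mid x}\,G(t/y,x/(au)).
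\]
For a tuple $\bz=(z_i)$ of dilations, $|\bz|$ is the product of the norms and $y_i$ is the real coordinate of $z_i$. For bounded compactly supported functions on $\A$, put
\[
\Phi((G_i)_i)(r):=\int_\A\prod_iG_i(n+ir)\,dn.
\]
Let $\kappa_T(t):=T\max(1-T|t|,0)$ and $\rho_m(t,x):=\kappa_m(t)\,m!\,1_{m!\mid x}$. For measures we define
\[
\Phi((\nu_i)_i):=\lim_{m\to\infty}\Phi((\nu_i*\rho_m)_i),
\]
provided that the limit exists in $L^1(\A)$; here $*$ is additive convolution. Finally, set
\[
\Lambda(\bz;\nu):=\int_\A w\,\Phi((z_i\nu)_i).
\]
The contradiction will come from the next three theorems.

\begin{theorem}[Counting progressions]\label{count}
\leavevmode
\begin{itemize}
\item[(i)] The limit $\Phi((z_i\nu)_i)$ exists for all $\nu\in\cM$ and all $\bz$. If the norms are fixed and the $y_i$ are confined to a compact subset of $(0,\infty)$, then the convergence is uniform, and the limit depends continuously on $(\bz,\nu)$.
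\item[(ii)] Let $\lambda'>0$ and $M_0,\dots,M_{k-1}\in\N$. Put $N=\lambda'R$, and suppose that $\iota_N\mu^{(N)}\to\nu$ along a subsequence of the $R$. Then along that subsequence,
\begin{equation}\label{countlim}
R^{k-2}\sum_{r\in E_R}\sum_n\prod_i\mu^{(N)}\Big(\frac{n+ir}{M_i}\Big)\to\Lambda\big((\lambda'M_i,M_i)_i;\nu\big).
\end{equation}
\end{itemize}
\end{theorem}

Given $\lambda>0$, call a dilation \emph{$\lambda$-admissible} if it has the form $(\lambda a/F(a),au)$, where $a$ has no prime factor in $\cP$ and $(1/F(a),u)\in H$.

\begin{theorem}[Realising admissible dilations]\label{real}
Let $\lambda,\delta>0$, and let $\mathcal Z$ be a finite set of $k$-tuples of $\lambda$-admissible dilations. Then there is $\lambda'>0$ with the following property. For every $\bz\in\mathcal Z$ and $\nu\in\cM$ there are $M_0,\dots,M_{k-1}\in\N$, with no prime factor in $\cP$, such that $F(M_0)=\dots=F(M_{k-1})$ and
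\[
|\lambda'M_i-y_i|\le\delta,\qquad
\big|\Lambda\big((\lambda'M_i,M_i)_i;\nu\big)-\Lambda(\bz;\nu)\big|\le\delta.
\]
\end{theorem}

\begin{theorem}[Positivity]\label{pos}
If $P_0$ is large enough, then there is $\lambda>0$ such that for every $\nu\in\cM$, some tuple $\bz$ of $\lambda$-admissible dilations has $y_0<1$ and $\Lambda(\bz;\nu)>0$.
\end{theorem}

To deduce the contradiction, take $P_0$ and $\lambda$ from Theorem \ref{pos}. By compactness of $\cM$ and Theorem \ref{count}(i), there are $\delta>0$ and a finite set $\mathcal Z$ of $\lambda$-admissible tuples, all with $y_0\le1-\delta$, such that $\max_{\bz\in\mathcal Z}\Lambda(\bz;\nu)>\delta$ for every $\nu\in\cM$. Take $\lambda'$ from Theorem \ref{real}. Put $N=\lambda'R$, and pass to a subsequence along which $\iota_N\mu^{(N)}$ converges to some $\nu$. Theorem \ref{real} now provides integers $M_i$, with $\lambda'M_0\le1$, for which the right side of \eqref{countlim} is positive.

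On the other hand, every pair $(n,r)$ contributing to the left side solves \eqref{sys}, since $F$ is multiplicative, and satisfies $1\le n\le M_0N\le r$. By the definition of $E$ there are $O(R^{2-\eps})$ such pairs. The left side is therefore
\[
\ll R^{k-2}\,R^{2-\eps}\,R^{-k+k\eta}=o(1).
\]
This is the required contradiction. The following sections prove Proposition \ref{weight}, the three theorems above, and the equality $q_\varphi=1$.

\section{The weight}\label{weight-sec}

We prove Proposition \ref{weight} by the pigeonhole argument of \cite{erdos35} (compare \cite[\S3]{lz}). The bound \eqref{spread} is obtained by passing to a link, as is done for spread families in \cite{alwz}.

Put $\delta:=\eta/100$. For each sufficiently large power $x>P_0$ of $5$, use $\mathrm S(h)$ to choose a set $\cP_x$ of $\lceil x^{1-\delta}\rceil$ primes $p\in(x,5x]$ such that $p+h$ has no prime factor above $x^\delta$. Let $\cP$ be the union of these sets.

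Given a large real $L$, let $x$ be the power of $5$ with $x\le L^{1/(2\delta)}<5x$, and let $m:=\lfloor L/\log(6x)\rfloor$. The number of products $a$ of $m$ distinct primes from $\cP_x$ is at least
\[
(x^{1-\delta}/L)^m=e^{(1-3\delta-o(1))L}.
\]
Each of them satisfies $e^{(1-o(1))L}\le a\le e^L$. Also $F(a)\le e^L$, and $F(a)$ has no prime factor above $\sqrt L$, so it takes at most $(2L)^{\sqrt L}=e^{o(L)}$ values. Hence there is a set $\mathcal A$ of at least $e^{(1-4\delta)L}$ such products on which $F(a)$, $a\bmod q_0$ and $\lfloor2L\log a\rfloor$ are all constant.

Choose $d_0$ to maximise $d_0^{1-\eta}|\mathcal A\cap d_0\Z|$, and let $\mu$ be the uniform measure on $\{a/d_0:a\in\mathcal A\cap d_0\Z\}$. Maximality gives \eqref{spread}. It also gives $|\mathcal A|\le d_0^{-\eta}e^L$, so that $d_0\le e^{L/25}$. Thus $\mu$ is a block whose size $X$, the least element of its support, satisfies $0.9L\le\log X\le L$. Since the elements of $\mathcal A$ are squarefree and coprime to $q_0$, both $F$ and the residue modulo $q_0$ are constant on this support.

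Now fix a large constant $T_*$ and start with $T=\log N$. As long as $T\ge T_*$, construct a block with $L=T/2$, and subtract the logarithm of its size from $T$. Each step multiplies $T$ by a factor in $[0.5,0.55]$. Consequently different steps use different sets $\cP_x$, and the logarithms of consecutive sizes have ratio in $[3/2,3]$. Listed in increasing order of size, the blocks form a tower with $e^{10}\le X_1\le e^{T_*}$. The final value of $T$ lies in $[T_*/2,T_*)$, so the product is supported on $[e^{-T_*}N,N]$. This proves Proposition \ref{weight}.

\section{Degree lowering}\label{degree-sec}

A function \emph{at scale $N$} is a function $f\colon\Z\to\R$ supported on $[1,O(N)]$. We use the normalisations
\[
\|f\|_{L^m}^m:=\frac1N\sum_n|f(n)|^m,\qquad
\hat f(\theta):=\frac1N\sum_nf(n)e(\theta n),\qquad
\|f\|_{U^s}^{2^s}:=\frac1{N^{s+1}}\sum_{n\in\Z}\sum_{u\in\Z^s}\Delta_uf(n),
\]
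where $\Delta_uf(n):=\prod_{\omega\in\{0,1\}^s}f(n+\omega\cdot u)$. For the standard properties of the Gowers norms see \cite[Appendix B]{linprimes}. In particular, $\sup|\hat f|\ll\|f\|_{U^s}\ll\|f\|_{L^{2^s}}$ for $s\ge2$. The \emph{major arcs} $\fM(Q,N)$ consist of the $\theta$ within $Q/N$ of a rational with denominator at most $Q$.

If $\alpha$ is supported on $[A,2A]$ and $\beta$ is at scale $B$, we define a function at scale $AB$ by
\[
\alpha\star\beta(n):=A\sum_{ab=n}\alpha(a)\beta(b).
\]
Then
\begin{equation}\label{hatconv}
\widehat{\alpha\star\beta}(\theta)=\sum_a\alpha(a)\hat\beta(a\theta),\qquad
a\cdot\fM(Q,AB)\subset\fM(2Q,B)\quad(a\le2A).
\end{equation}

\begin{proposition}[Degree lowering]\label{lower}
There are $0<c_1\le1\le C_1$, depending only on $k$, such that the following holds. Let $0\le d\le k-2$ and $A,B\in\N$, with $A$ large. Let $0\le\alpha\le1/A$ be supported on $[A,2A]$. Let $\beta,f$ be functions at scales $B$ and $N=AB$ respectively, bounded in magnitude by $1$, with
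\[
\|\alpha\star\beta-f\|_{L^1}\le1/A,\qquad\|f\|_{U^{d+2}}\ge A^{-c_1}.
\]
If $d\ge1$ then $\|\beta\|_{U^{d+1}}\ge A^{-C_1}$. If $d=0$ then $|\hat\beta(\theta)|\ge A^{-C_1}$ for some $\theta\in\fM(A^{C_1},B)$.
\end{proposition}

We will twice use the following form of the Cauchy--Schwarz inequality. Let $\zeta_1,\dots,\zeta_m$ be vectors in a lattice, and let $W_l$ be a $1$-bounded function invariant under translation by $\zeta_l$. Let $V$ be a function such that the translates of its support by the vectors $-\sum t_l\zeta_l$, $0\le t_l<L$, cover at most $S$ points. Writing $\mathcal C$ for complex conjugation, we have
\begin{equation}\label{box}
\Big|\frac1S\sum_xV(x)\prod_{l=1}^mW_l(x)\Big|^{2^m}
\le\frac1{SL^m}\sum_{|t_1|,\dots,|t_m|<L}\Big|\sum_x\prod_{\tau\in\{0,1\}^m}\mathcal C^{|\tau|}V\Big(x+\sum_l\tau_lt_l\zeta_l\Big)\Big|.
\end{equation}
To see this, replace $x$ by $x+\sum t_l\zeta_l$ and average over $0\le t_l<L$. The factor $W_l$ does not depend on $t_l$, so for each $x$ the average is bounded by the box norm of $t\mapsto V(x+\sum t_l\zeta_l)$. H\"older's inequality in $x$ then gives \eqref{box}.

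\begin{proof}[Proof of Proposition \ref{lower}]
Write $Y\gtrsim Y'$ for $Y\gg A^{-O(c_1)}Y'$, where the constant in the exponent is independent of $c_1$. We choose $c_1$ so small that all such losses are less than $A^{1/2}$. We have
\[
\|f\|_{U^{d+2}}^{2^{d+2}}=N^{-d}\sum_{u\in\Z^d}\|\Delta_uf\|_{U^2}^4\ll N^{-d}\sum_{u\in\Z^d}\sup\big|\widehat{\Delta_uf}\big|.
\]
Hence there are $\xi\colon\Z^d\to\R$ and $1$-bounded coefficients $\gamma(u)$, supported on $|u|\ll N$, with
\[
\sum_{n,u}\gamma(u)e(\xi(u)n)f(n)\prod_{\omega\ne0}f(n+\omega\cdot u)\gtrsim N^{d+1}.
\]
Replacing the factor $f(n)$ by $\alpha\star\beta(n)$ costs $O(N^{d+1}/A)$. Therefore
\[
\sum_{A\le a\le2A}\Big|\sum_{b,u}\beta(b)\gamma(u)e(ab\xi(u))\prod_{\omega\ne0}f(ab+\omega\cdot u)\Big|\gtrsim A\cdot BN^d.
\]

Let $\zeta_l$ be the vector that increases $b$ by $1$ and decreases $u_l$ by $a$. If $\omega_l=1$, then $f(ab+\omega\cdot u)$ is invariant under $\zeta_l$. Apply \eqref{box} with $m=d$, $L=B$ and $S\asymp BN^d$, and then H\"older's inequality in $a$. This removes every copy of $f$ and gives
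\begin{equation}\label{inter}
\sum_{|v|_\infty<B}\ \sum_{A\le a\le2A}\ \sum_{|u|\ll N}\big|\widehat{\Delta_v\beta}\big(a\Psi_v(a,u)\big)\big|\gtrsim B^d\cdot AN^d,
\end{equation}
where
\[
\Psi_v(a,u):=\sum_{\omega\in\{0,1\}^d}(-1)^{|\omega|}\xi(u-av^\omega),\qquad v^\omega:=(\omega_1v_1,\dots,\omega_dv_d).
\]
Thus for $\gtrsim B^d$ values of $v$, the summand in \eqref{inter} is $\gtrsim1$ for $\gtrsim AN^d$ pairs $(a,u)$.

Fix such a $v$. By the large sieve, a $1/B$-separated set of frequencies at which $|\widehat{\Delta_v\beta}|\gtrsim1$ has $\lesssim1$ elements. Taking a maximal such set and using the pigeonhole principle, we find $\theta_v$ with $|\widehat{\Delta_v\beta}(\theta_v)|\gtrsim1$, and a set $\mathcal E$ of $\gtrsim AN^d$ pairs $(a,u)$ for which
\begin{equation}\label{near}
\|a\Psi_v(a,u)-\theta_v\|_{\R/\Z}\le1/B.
\end{equation}

We claim that $\theta_v$ lies in a major arc. Apply \eqref{box} to $V=1_{\mathcal E}$, with the $m=2^d$ vectors $(1,v^\omega)$, with $L=A$ and $S\asymp AN^d$, and with all $W_l=1$. We obtain $\gtrsim A^m\cdot AN^d$ choices of $(a,u)$ and $(t_\omega)$ for which all the points
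\[
(a_\tau,u_\tau):=(a,u)+\sum_\omega\tau_\omega t_\omega(1,v^\omega),\qquad\tau\in\{0,1\}^m,
\]
lie in $\mathcal E$. Only $O(A^{m-1}\cdot AN^d)$ choices have some $t_\omega=0$, so we may fix one with all $t_\omega\ne0$. The term $\xi(u-av^\omega)$ is invariant under translation by $(1,v^\omega)$. It follows that
\begin{equation}\label{alt}
\sum_\tau(-1)^{|\tau|}\Psi_v(a_\tau,u_\tau)=0.
\end{equation}
Put $\Pi:=\prod_\tau a_\tau$, and consider the integer
\[
q:=\sum_\tau(-1)^{|\tau|}\frac\Pi{a_\tau}=\Pi\int_0^\infty e^{-ax}\prod_\omega(1-e^{-t_\omega x})\,dx.
\]
The integrand has constant sign, so $0<|q|\le A^{O(1)}$. Multiply \eqref{near} at $(a_\tau,u_\tau)$ by $(-1)^{|\tau|}\Pi/a_\tau$ and sum over $\tau$. By \eqref{alt} we get $\|q\theta_v\|_{\R/\Z}\le A^{O(1)}/B$. Hence $\theta_v\in\fM(A^{O(1)},B)$, as claimed. This finishes the case $d=0$.

Suppose that $d\ge1$. The major arcs in question are covered by $A^{O(1)}$ arcs of length $1/(AB)$, on each of which $\widehat{\Delta_v\beta}$ varies by $O(1/A)$. So there is a single $\theta$ with
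\[
B^{-d}\sum_v\big|\widehat{\Delta_v\beta}(\theta)\big|^2\ge A^{-O(1)}.
\]
The left side is a Gowers inner product of order $d+1$, in which two entries are $\beta(b)e(\theta b)$ and the others are $\beta$. As $d+1\ge2$, all entries have the same $U^{d+1}$ norm. The Gowers--Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Densification}\label{dens-sec}

Theorem \ref{count} will be deduced from the following statement. The size of the $j$-th model, and its distance to the next one, are both measured by $X_j$ rather than by $N$.

\begin{theorem}[Densification]\label{dens}
There is $c=c(k)>0$ such that the following holds if $\eta$ is small enough. Let $\mu_1,\dots,\mu_J$ be a tower with $J\ge3$ and $X_1=O(1)$, whose product $\mu$ has size $N$. Then there are functions $g_1,\dots,g_{J-1}$ supported on $[N/2,2N]$, with $g_{J-1}=N\mu$, such that:
\begin{itemize}
\item[(a)] $\|g_j\|_{L^{2^k}}\ll X_j^{O(\eta)}$ for $j\le J-1$;
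\item[(b)] $\|g_{j+1}-g_j\|_{U^k}\ll X_j^{-c}$ for $j\le J-2$;
\item[(c)] for $j\le J-2$ we have $g_j=G_j\circ\iota_N$, where $G_j(t,x)$ is a linear combination of the characters $e(ax/q)$ with $q\le X_j^4$. The coefficients are functions of $t$, supported on $[1/2,2]$, with Lipschitz constant $O(X_j^{O(1)})$.
\end{itemize}
\end{theorem}

Let $\alpha_j$ be the product of $\mu_1,\dots,\mu_j$. Its size $A_j$ is at most $X_j^3$. Let $B_j:=N/A_j$, and let $\beta_j$ be $B_j$ times the product of the remaining blocks. Then $N\mu=\alpha_j\star\beta_j$ and $\beta_j=\mu_{j+1}\star\beta_{j+1}$. Put $Q_j:=X_j^{1/10}$, and let $D_Y(n)$ be the number of divisors of $n$ not exceeding $Y$.

For $j\le J-2$ we model $\beta_j$ as follows. Abbreviate $B=B_j$, $Q=Q_j$ and $T=Q^2$, and let $\bb$ be a random integer with law $\beta_j/B$. Let $c_q$ denote the Ramanujan sum, and put
\[
\mathcal B_j(t,x):=\E\,\frac1t\,\kappa_T\Big(\log\frac{tB}\bb\Big)\sum_{q\le Q}c_q(x-\bb),\qquad
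\beta_j^\sharp(b):=\mathcal B_j(b/B,b),
\]
with $\mathcal B_j=0$ for $t\le0$. We also set $\beta_{J-1}^\sharp:=\beta_{J-1}$.

\begin{lemma}\label{model}
For $j\le J-1$ we have $|\hat\beta_j^\sharp-\hat\beta_j|\ll1/Q_j$ on $\fM(Q_j,B_j)$, and
\[
|\beta_j^\sharp(b)|\ll X_j^{O(\eta)}D_{Q_j}(b).
\]
\end{lemma}

\begin{proof}
For $j=J-1$ this is immediate from \eqref{spread}, so let $j\le J-2$. Let $\theta=a/q+\xi/B$, with $a/q$ reduced, $q\le Q$ and $|\xi|\le Q$. Fix $\bb$, and expand the Ramanujan sums as a sum over Farey fractions. The function $t^{-1}\kappa_T(\log(tB/\bb))$ is a probability density of total variation $O(T)$, supported within $O(1/T)$ of $\bb/B$. Hence the fraction $a/q$ contributes $e(\theta\bb)+O(Q/T+T/B)$ to $\hat\beta_j^\sharp(\theta)$. By partial summation, each of the at most $Q^2$ other fractions contributes $O(Q^2T/B)$. Since $B\ge Q^{10}$, the first claim follows.

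For the second claim, we first show that for all $d\le Q$ and $t>0$,
\begin{equation}\label{charsum}
\sum_\chi\Big|\E\,1_{d\mid\bb}\,\chi(\bb/d)\,\kappa_T\Big(\log\frac{tB}\bb\Big)\Big|\ll\frac{X_j^{O(\eta)}}d,
\end{equation}
where $\chi$ runs over the primitive characters of conductor at most $Q$. Write $\bb=\bb_1\bb_2\bb_3$ with independent factors, where $\bb_1$ and $\bb_2$ have laws $\mu_{j+1}$ and $\mu_{j+2}$. The three factors use disjoint sets of primes. We may therefore assume that $d=d_1d_2d_3$, where $d\mid\bb$ if and only if $d_l\mid\bb_l$ for each $l$. By Fourier inversion, the left side of \eqref{charsum} is
\[
\ll\sum_\chi\int_\R\frac{|S_1S_2S_3|}{1+(\xi/T)^2}\,d\xi,\qquad
S_l:=\sum_n\mathbb P(\bb_l=d_ln)\chi(n)e(\xi\log n).
\]
By \eqref{spread} we have $|S_3|\le d_3^{-1+\eta}$. Gallagher's hybrid large sieve \cite{gallagher} states that
\[
\sum_\chi\int_I\Big|\sum_{n\le Y}a_n\chi(n)e(\xi\log n)\Big|^2d\xi\ll(Q^2T+Y)\sum_n|a_n|^2
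\]
for any interval $I$ of length $T$. For $l=1,2$, the sum $S_l$ has length $Y=2X_{j+l}/d_l\ge Q^2T$, and its coefficients are at most $X_{j+l}^{-1+\eta}$. Thus $\sum_\chi\int_I|S_l|^2\ll X_{j+l}^{2\eta}d_l^{-2}$. The Cauchy--Schwarz inequality now gives \eqref{charsum}.

Next, let $\tau(\chi',x):=\sum_{a\bmod q}\chi'(a)e(ax/q)$. By orthogonality,
\[
c_q(x-b)=\frac1{\varphi(q)}\sum_{\chi'\bmod q}\tau(\chi',x)\overline{\tau(\chi',b)}.
\]
Suppose that $\chi'$ is induced by the primitive character $\chi$ of conductor $q/l$. Removing the condition $(a,l)=1$ by M\"obius inversion gives
\[
\tau(\chi',x)=\sqrt{q/l}\,\sum_{d\mid l}\epsilon_d\,d\,1_{d\mid x}\,\overline\chi(x/d),
\]
with coefficients $|\epsilon_d|\le1$ that do not depend on $x$. Insert this into the definition of $\mathcal B_j$, and use \eqref{charsum} and the bound $q/\varphi(q)\ll\log Q$. We obtain
\[
|\beta_j^\sharp(b)|\ll X_j^{O(\eta)}\sum_{l\le Q}\frac1l\sum_{d,d'\mid l}d'\,1_{d'\mid b}\ll X_j^{O(\eta)}D_Q(b),
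\]
by the divisor bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
Put $g_j:=\alpha_j\star\beta_j^\sharp$. Then (c) holds with
\[
G_j(t,x)=A_j\sum_a\alpha_j(a)1_{a\mid x}\mathcal B_j(tA_j/a,x/a).
\]

Fix $j$, and write $X=X_j$ and $D=D_{X^4}$. Call a function $f$ \emph{tame} if $|f|\ll X^{O(\eta)}D^{O(1)}$. If $f$ is tame and $\alpha$ is a product of blocks, of size at most $X^3$, then $\alpha\star f$ is tame, because $D(n/a)\le D(n)$. For each fixed $m$ and all $Y\ge1$ we have
\begin{equation}\label{moment}
\frac1Y\sum_{n\le Y}D(n)^m\le\sum_{d_1,\dots,d_m\le X^4}\frac1{[d_1,\dots,d_m]}\ll_m(\log X)^{2^m}.
\end{equation}
By Lemma \ref{model} the function $g_j$ is tame, and (a) follows. We also see from \eqref{moment} that a tame function supported on $\{D>X^\eta\}$ has $L^{2^k}$ norm $O(1/X)$.

In proving (b) we may assume, by (a), that $X$ is large. We have
\[
g_{j+1}-g_j=\alpha_j\star\gamma,\qquad\gamma:=\mu_{j+1}\star\beta_{j+1}^\sharp-\beta_j^\sharp.
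\]
By Lemma \ref{model} and \eqref{hatconv}, the function $\gamma$ is tame, and
\begin{equation}\label{gsmall}
\hat\gamma\ll X^{-1/10}\quad\text{on }\fM(X^{1/10}/2,B_j).
\end{equation}

Put $\epsilon_s:=(100C_1/c_1)^{s-k}$ for $1\le s<k$. Since $A_1=O(1)$ and $A_{l+1}\le A_l^4$, each interval $[X^{\epsilon_s},X^{4\epsilon_s}]$ contains some $A_l$. Cutting $\mu_1,\dots,\mu_j$ at these points, we split $\alpha_j$ into products of blocks $\alpha^{(1)},\dots,\alpha^{(k)}$, where for $s<k$ the size of $\alpha^{(s)}$ lies in $[X^{\epsilon_s/2},X^{4\epsilon_s}]$. Define tame functions by $f_k:=\alpha^{(k)}\star\gamma$ and $f_s:=\alpha^{(s)}\star f_{s+1}$. Then $f_1=g_{j+1}-g_j$.

Suppose that for some $s<k$ we have
\begin{equation}\label{large}
\|f_s\|_{U^{k+1-s}}\ge X^{-c_1\epsilon_s/4}.
\end{equation}
Let $f$ and $\beta$ be the restrictions of $f_s$ and $f_{s+1}$ to $\{D\le X^\eta\}$. They are bounded by $X^{O(\eta)}$. The differences $f_s-f$, $f_{s+1}-\beta$ and $\alpha^{(s)}\star\beta-f$ are tame and supported on $\{D>X^\eta\}$, so they are $O(1/X)$ in $L^{2^k}$. If $\eta$ is small enough, Proposition \ref{lower} therefore applies with $d=k-1-s$, after we divide $\alpha^{(s)}$ and $\beta$ by a suitable factor $X^{O(\eta)}$ and $f$ by its square.

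If $s<k-1$, we obtain $\|f_{s+1}\|_{U^{k-s}}\ge X^{-5C_1\epsilon_s}$, which implies \eqref{large} for $s+1$. If $s=k-1$, we obtain $|\hat f_k(\theta)|\ge X^{-1/20}$ at some $\theta$ in the major arcs with parameter $Q=X^{1/20}$. This is impossible by \eqref{hatconv} and \eqref{gsmall}. Hence \eqref{large} fails for $s=1$, which gives (b) with $c=c_1\epsilon_1/4$.
\end{proof}

We now pass to the limit. The Gowers norms on $\A$ are defined by integration against Haar measure. For functions supported in a fixed compact set, we have the generalised von Neumann inequality
\begin{equation}\label{gvn}
\|\Phi((f_l)_l)\|_{L^1}\ll\|f_i\|_{U^k}\prod_{l\ne i}\|f_l\|_{L^{2^k}}.
\end{equation}
The same inequality holds on $\Z$, with normalised sums. We recall the standard proof (compare \cite[Appendix C]{linprimes}). Pair $\Phi$ with a $1$-bounded function of $r$, and embed the real or integer coordinate in a sufficiently long circle or cyclic group. Each of the $k$ factors other than $f_i$ is constant along a direction in which $n+ir$ varies. Remove these factors by $k$ applications of the Cauchy--Schwarz inequality, estimating them by H\"older's inequality. What remains is the average defining $\|f_i\|_{U^k}^{2^k}$, with the differences restricted to subgroups of bounded index. These restrictions are removed by Fourier expansion, since the $U^k$ norm is invariant under modulation.

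\begin{proof}[Proof of Theorem \ref{count}]
Let $\iota_N\mu^{(N)}\to\nu$ along some sequence. The size of $\mu^{(N)}$ is comparable to $N$, so we may apply Theorem \ref{dens} and renormalise to scale $N$. For each $j$, the integer $X_j$ is bounded independently of $N$. By (c) and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which every $X_j$ is eventually constant and every $G_j$ converges uniformly. We denote the limits by $X_j,G_j$ again. They satisfy (c), with a different fixed compact support. By convergence of Riemann sums they also satisfy
\begin{equation}\label{limnorm}
\|G_j\|_{L^{2^k}}\ll X_j^{O(\eta)},\qquad\|G_{j+1}-G_j\|_{U^k}\ll X_j^{-c}\qquad(j\ge1).
\end{equation}
All constants here are independent of $\nu$.

By (b), every Fourier coefficient of $N\mu^{(N)}-g_j$ is $O(X_j^{-c})$. The Fourier transform of $\rho_m$ is absolutely integrable. Hence for fixed $m$ and $z$ we have $(zG_j)*\rho_m\to(z\nu)*\rho_m$ uniformly as $j\to\infty$.

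Let the $y_i$ lie in a fixed compact subset of $(0,\infty)$. Such a dilation, of norm $a$, multiplies the norms in \eqref{limnorm} by $O(a)$. Convolution with $\rho_m$ does not increase them. So for small $\eta$, multilinearity and \eqref{gvn} give
\[
\big\|\Phi(((z_iG_{j+1})*\rho_m)_i)-\Phi(((z_iG_j)*\rho_m)_i)\big\|_{L^1}\ll|\bz|X_j^{-c/2}.
\]
Summing over the levels from $j$ onwards, we get
\[
\big\|\Phi(((z_i\nu)*\rho_m)_i)-\Phi(((z_iG_j)*\rho_m)_i)\big\|_{L^1}\ll|\bz|X_j^{-c/2}
\]
for every $m$. For fixed $j$ and fixed norms, (c) shows that $(z_iG_j)*\rho_m\to z_iG_j$ uniformly as $m\to\infty$, at a rate independent of $\bz$ and $\nu$. This proves the uniform convergence in (i), together with the bound
\begin{equation}\label{approx}
\|\Phi((z_i\nu)_i)-\Phi((z_iG_j)_i)\|_{L^1}\ll|\bz|X_j^{-c/2}.
\end{equation}
Continuity holds for each fixed $m$, and so also in the limit.

For (ii), put $z_i=(\lambda'M_i,M_i)$. Apply the same telescoping argument on $\Z$. It shows that replacing $\mu^{(N)}$ by $g_j/N$ changes the left side of \eqref{countlim} by $O_{\bz}(X_j^{-c/2})$. For fixed $j$, the resulting expression converges to $\int w\,\Phi((z_iG_j)_i)$, by (c) and the definition of $w$. Now let $j\to\infty$ and use \eqref{approx}. The limit does not depend on the subsequence chosen above, so (ii) follows.
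\end{proof}

\section{Inserting primes}\label{insert-sec}

Multiplying a term of the progression by a prime $p$ has two effects: it permutes residue classes, and it imposes a divisibility condition. We show that for most large $p$ only the first effect matters. Let $\tilde p\in\Zh^\times$ be obtained from $p$ by changing its $p$-adic coordinate to $1$. In the products $zp$ and $z\tilde p$, the real coordinate of $z$ is left unchanged.

\begin{lemma}\label{insert}
Let $\nu\in\cM$ and let $P$ be large. There is an exceptional set of at most $P^{1/2}$ primes, depending only on $\nu$ and $P$, with the following property. Let $p_0,\dots,p_{k-1}\in[P/2,P^2]$ be distinct non-exceptional primes. Let $|\bz|\le P^{1/10}$, with the $y_i$ in a fixed compact subset of $(0,\infty)$. Then, uniformly in $\nu$,
\[
\Lambda((z_ip_i)_i;\nu)=\Lambda((z_i\tilde p_i)_i;\nu)+O(P^{-1/10}).
\]
\end{lemma}

\begin{proof}
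Let $j$ be minimal with $X_j^{c/2}\ge P^{2k+2}$, so that $X_j\le P^{O(1)}$. By \eqref{approx}, we may replace $\nu$ by $G:=G_j$ on both sides at a cost of $O(1/P)$.

Let $\E_p$ denote averaging over the $p$-adic coordinate. The denominator of each frequency of $G$ has $O(1)$ prime factors $p\ge P/2$. By Plancherel's theorem and \eqref{limnorm},
\[
\sum_{p\ge P/2}\|G-\E_pG\|_{L^2}^2\ll\|G\|_{L^2}^2\ll P^{O(\eta)}.
\]
Declare exceptional the primes giving the $\lfloor P^{1/2}\rfloor$ largest terms. Then $G':=\E_{p_0}\cdots\E_{p_{k-1}}G$ satisfies
\[
\|G-G'\|_{L^2}\ll P^{-1/4+O(\eta)},\qquad\|G'\|_{L^{2^k}}\le\|G\|_{L^{2^k}}\ll P^{O(\eta)}.
\]

The $p_i$ are distinct and exceed $k$. Hence $\prod_ip_i1_{p_i\mid n+ir}\,dn\,dr$ is a probability measure on $\Zh^2$, under which each $(n+ir)/p_i$ is uniformly distributed. By H\"older's inequality for this measure, replacing $G$ by $G'$ changes $\Lambda((z_ip_i)_i;G)$ by
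\[
O(|\bz|P^{-1/4+O(\eta)})=O(P^{-1/10}).
\]
The same is true of $\Lambda((z_i\tilde p_i)_i;G)$, by H\"older's inequality for Haar measure. Finally, no $p_l$ divides $|\bz|$, so the functions $z_iG'$ do not depend on any of the $p_l$-adic coordinates. Integrating out these coordinates gives $\Lambda((z_ip_i)_i;G')=\Lambda((z_i\tilde p_i)_i;G')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Write the entries of $\bz\in\mathcal Z$ as $z_i=(y_i,a_iu_i)$, with $y_i=\lambda a_i/F(a_i)$. By Theorem \ref{count}(i) and compactness, there are a multiple $q$ of $q_0$ and a small $\delta'\in(0,\delta)$ with the following property: moving each $u_i$ within its class modulo $q$, and each $y_i$ by at most $\delta'$, changes $\Lambda(\bz;\nu)$ by at most $\delta/2$, for all $\bz\in\mathcal Z$ and $\nu\in\cM$.

We first find patterns $\pi_1,\dots,\pi_S$ modulo $q$, and $x_*\in\N$, such that the following holds. For every $\bz\in\mathcal Z$, one can select $k$ distinct elements $(x_{s,i},u_{s,i})$, $0\le i<k$, from each $\pi_s$ so that
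\begin{equation}\label{select}
\prod_{s=1}^S(x_{s,i},u_{s,i})=\Big(\frac{x_*}{F(a_i)},u_i\Big)\quad\text{in }\Gamma_q\text{, for every }i.
\end{equation}
Let $\gamma,\gamma'$ be distinct elements of a pattern. Take $k\varphi(q)$ copies of this pattern. In each copy, assign the $k$ elements other than $\gamma'$ to the $k$ indices $i$, rotating the assignment cyclically from one copy to the next. Every index then receives the same product, and this product has the form $(x,1)$. By using $\gamma'$ in place of $\gamma$ in a single copy, we can multiply the product at any one chosen index by $\gamma'/\gamma$, without affecting the others.

By Lemma \ref{index}, each $(1/F(a_i),u_i)$ is a finite product of such quotients $\gamma'/\gamma$. Take one batch of copies for each factor occurring in these products, for every $i$ and every $\bz\in\mathcal Z$. Given $\bz$, we make the substitution only in the batches belonging to $\bz$. This achieves \eqref{select}, with $x_*$ independent of $\bz$.

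Next fix a small $\tau>0$, and choose $P_1<\dots<P_S$ in turn. We take each $P_s$ sufficiently large in terms of all earlier choices, and such that at least $P_s^{1-\eta/200}$ integers in $[P_s,(1+\tau)P_s]$ realise $\pi_s$. This is possible by the definition of a pattern. Put
\[
\lambda':=\lambda/(x_*P_1\cdots P_S).
\]

Now let $\bz$ and $\nu$ be given. The set $\cP$ has counting function $O(x^{1-\eta/100})$. So for each $s$ we can choose $n_s\in[P_s,(1+\tau)P_s]$ realising $\pi_s$, such that none of the primes $p_{s,i}:=x_{s,i}n_s-h$ lies in $\cP$ or is exceptional for $\nu$ and $P_s$. Set $M_i:=a_i\prod_sp_{s,i}$. By \eqref{Fp} and \eqref{select},
\[
F(M_i)=x_*n_1\cdots n_S\quad\text{for every }i.
\]
Also $|\lambda'M_i-y_i|\le\delta'$, provided that $\tau$ is small and $P_1$ is large.

Starting from the tuple $(\lambda'M_i,M_i)_i$, apply Lemma \ref{insert} for $s=S,S-1,\dots,1$ in this order, to replace $p_{s,i}$ by $\tilde p_{s,i}$. At stage $s$, the other factors contribute norms involving only the $a_i$ and the primes of smaller index, so the lemma applies. The total error is $O(\sum_sP_s^{-1/10})$, which we may assume is at most $\delta/2$. We arrive at the tuple $(\lambda'M_i,a_i\prod_s\tilde p_{s,i})_i$. By \eqref{select} we have $\prod_s\tilde p_{s,i}\equiv u_i\pmod q$. The theorem now follows from the choice of $q$ and $\delta'$.
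\end{proof}

\section{Positivity}\label{pos-sec}

We turn to Theorem \ref{pos}, and begin with the primes dividing $q_0$. By the \emph{$q$-part} of an integer we mean its largest divisor composed of primes dividing $q$. Almost every element of $\Zh$ has finite valuation at each such prime. Hence there is $r_0\in\N$ such that the set
\[
\Omega_0:=\{r\in\A:w(r)>0,\ r\equiv r_0\ (\mathrm{mod}\ q_1)\}
\]
has positive measure, where $q_1$ is $k!\,q_0$ times the $q_0$-part of $r_0$. Necessarily $q_F\mid r_0$. Let $e_i$ be the $q_0$-part of $(i+1)r_0$ divided by its $q_F$-part. Then $e_iq_0\mid q_1$.

For each $1\le b\le q_0$ coprime to $q_0$, choose $n_0$ congruent to $b$ modulo the $q_F$-part of $q_1$, and to $r_0$ modulo the complementary divisor of $q_1$. Then
\begin{equation}\label{local}
n_0+ir_0\equiv e_iv_ib\pmod{e_iq_0}
\end{equation}
for some units $v_i$ modulo $q_0$ with $e_iv_i\equiv1\pmod{q_F}$. As $e_i$ is coprime to $q_F$, \eqref{obstr} shows that $(1/F(e_i),v_i)$ is annihilated by $\cX$.

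Let $H'$ be the group generated by $H$ and by those cosets of $H$ which contain an element $(F(p^m),p^m)$ for infinitely many primes $p$. For all but finitely many $p$, all these elements lie in $H'$. So every character of $\Gamma_{q_0}/H'$ belongs to $\cX$, and by duality $(1/F(e_i),v_i)\in H'$. Since $H'/H$ is finite, we can find pairwise coprime integers $d_i$, each a product of boundedly many powers of arbitrarily large primes, with
\begin{equation}\label{correct}
(F(d_i),d_i)\in(1/F(e_i),v_i)H.
\end{equation}
We do this for every $b$, using primes greater than $q_0$ and so large that a subset of $\Omega_0$ of positive measure is coprime to all the $d_i$.

Now take $P_0$ larger than all these primes. Let $\Omega_1$ be the set of $r\in\Omega_0$ which are coprime to all the $d_i$ and satisfy
\begin{equation}\label{few}
k^2\sum_{p>P_0}p^{-2+2\eta}+k\sum_{p>P_0,\ p\mid r}p^{-1+\eta}\le\frac12.
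\end{equation}
The mean of the left side tends to zero as $P_0\to\infty$. So $\Omega_1$ has positive measure if $P_0$ is large enough. Fix such a $P_0$, which determines $\cP$, $c_0$ and $\cM$.

Put $Y_0:=[c_0/4,1/2]$, and $Y_i:=[1/2,3k/c_0]$ for $i\ge1$. Choose $\lambda>0$ so that, for all $b$ and $i$ and all $y_i\in Y_i$, the number
\begin{equation}\label{xi}
\xi_i:=\frac{y_iF(e_id_i)}{\lambda e_id_i}
\end{equation}
is greater than $1$ if $h=-1$, and less than $1$ if $h=1$.

Let $\nu\in\cM$. It is supported on a single reduced class $b$ modulo $q_0$, and we use the corresponding $v_i$ and $d_i$. If $(t,x)$ has law $\nu$, then the event $p\mid x$ has probability at most $p^{-1+\eta}$ for $p\in\cP$, and probability zero for other $p$. For $y>0$, let $\nu_i^y$ be the average of $(y,e_iu)\nu$ over all $u\in\Zh^\times$ with $u\equiv v_i\pmod{q_0}$. By the uniformity in Theorem \ref{count}(i), the operator $\Phi$ is defined on such averages and commutes with the averaging.

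\begin{lemma}\label{averaged}
There are $y_i\in Y_i$ such that $\int_{\Omega_1}w\,\Phi((\nu_i^{y_i})_i)>0$.
\end{lemma}

\begin{proof}
Let $\nu_i'$ be the projection of $\nu_i^y$ to $\Zh$, which does not depend on $y$. Put $I_0=[c_0/4,c_0/2]$, and $I_i=[1/2,3k]$ for $i\ge1$. The real coordinate of $\nu$ lies in $[c_0,1]$, so
\[
\int_{Y_i}\nu_i^y\,dy\ge1_{I_i}(t)\,dt\times\nu_i'.
\]
The real coordinate of any $r\in\Omega_1$ lies in $[1,2]$. For large $m$ it follows that
\[
\int_{Y_0\times\dots\times Y_{k-1}}\Phi((\nu_i^{y_i}*\rho_m)_i)(r)\,dy\ge\frac{c_0}4\,\mathfrak S_m(r),
\]
where
\[
\mathfrak S_m(r):=\int_{\Zh}\prod_i\big(\nu_i'*m!\,1_{m!\Zh}\big)(n+ir)\,dn.
\]
It is enough to show that $\mathfrak S_m(r)\gg1$, uniformly for $r\in\Omega_1$ and large $m$.

The measure $\nu_i'$ is the law of $e_iu_ix_i$, where the $x_i$ are independent samples from the $\Zh$-marginal of $\nu$, and the $u_i$ are independent uniform units congruent to $v_i$ modulo $q_0$. By \eqref{few}, with probability at least $1/2$ no prime divides two of $r,x_0,\dots,x_{k-1}$. Condition on such values of the $x_i$. The integral then splits into local factors.
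\begin{itemize}
\item By \eqref{local}, the primes dividing $q_0$ together contribute at least $1/q_1$.
\item A prime $p\le m$ which divides one of the $x_i$ contributes $(1-1/p)^{1-k}$.
\item Any other prime $p\le m$ not dividing $q_0$ exceeds $k$, and contributes at least $(1-k/p)(1-1/p)^{-k}$, with equality if $p\nmid r$. This quantity is positive and equal to $1+O(p^{-2})$.
\item The primes $p>m$ contribute $1$.
\end{itemize}
The product is bounded below by a positive constant, as required.
\end{proof}

Fix such $y_i$, and define $\xi_i$ by \eqref{xi}. We must still pass to admissible dilations. Since $\sum_{p\in\cP}1/p<\infty$, some coset of $H$ contains $(F(p),p)$ for a set of primes $p\notin\cP$ with divergent sum of reciprocals. Let $Z>P_0$ be large. Multiply together such primes $p>Z$, in batches of $[\Gamma_{q_0}:H]$ at a time, until $\prod p/(p+h)$ passes $\xi_i$. Using different primes for different $i$, we obtain pairwise coprime squarefree integers $m_i$ with
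\[
(F(m_i),m_i)\in H,\qquad m_i/F(m_i)\to\xi_i\quad(Z\to\infty).
\]
Put $a_i:=e_id_im_i$ and $y_i':=\lambda a_i/F(a_i)$, so that $y_i'\to y_i$. By \eqref{correct}, the dilation $z_i=(y_i',a_iu_i)$ is $\lambda$-admissible for every unit $u_i\equiv v_i/(d_im_i)\pmod{q_0}$. Let $\bar\nu_i$ be the average of $z_i\nu$ over these units.

Consider the primes $p$ dividing $\prod_ld_lm_l$. They lie outside $\cP$ and do not divide $q_0$. So under $\nu_i^{y_i'}$, each such $p$-adic coordinate is uniform on $\Z_p^\times$ and independent of all other coordinates. The measure $\bar\nu_i$ differs only in that this coordinate is uniform on $p^l\Z_p^\times$ when $p^l$ exactly divides $d_im_i$. For $p\nmid r$, the local factors listed above show that each such change multiplies $\Phi$ by $(1-1/p)/(1-k/p)\ge1$. Therefore
\begin{equation}\label{last}
\int w\,\Phi((\bar\nu_i)_i)\ge\int_{\Omega_1}1_{(r,\,m_0\cdots m_{k-1})=1}\;w\,\Phi((\nu_i^{y_i'})_i).
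\end{equation}

As $Z\to\infty$, the function $\Phi((\nu_i^{y_i'})_i)$ converges in $L^1$ to $\Phi((\nu_i^{y_i})_i)$. The coprimality condition in \eqref{last} has probability $\gg1$, because the ratios $m_i/F(m_i)$ converge to positive limits. It involves only the coordinates at primes $p>Z$, whereas any fixed integrable function can be approximated in $L^1$ by functions of finitely many coordinates. By Lemma \ref{averaged}, the right side of \eqref{last} is thus positive for large $Z$, and then also $y_0'<1$. The left side is the average of $\Lambda(\bz;\nu)$ over the $u_i$. So some $\lambda$-admissible tuple has $\Lambda(\bz;\nu)>0$, and Theorem \ref{pos} is proved.

\section{The totient case}\label{phi-sec}

To finish the proof of Theorem \ref{main} we show that $q_\varphi=1$. Let $F=\varphi$ and $(\psi,\chi)\in\cX$, and let $q$ be the conductor of $\chi$. Choose $Z\ge2q$ so that \eqref{obstr} holds for all $p>Z$. The cases $m=1$ and $m=2$ of \eqref{obstr} give
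\[
\psi(p-1)=\psi(p)=\overline\chi(p)\qquad(p>Z).
\]
In particular, $\psi(t)=\overline\chi(t)$ whenever $t$ has no prime factor up to $Z$.

Let $a$ be a positive multiple of $2q$, and let $v$ be coprime to $q$. By the Chinese remainder theorem and Dirichlet's theorem, there is a prime $p=at+1>Z$ such that $t\equiv v\pmod q$ and $t$ has no prime factor up to $Z$. Indeed, at each prime not dividing $a$, which is odd, only two residues of $t$ have to be avoided. Since $\chi(p)=1$, we obtain
\[
1=\psi(at)=\psi(a)\overline\chi(v).
\]
Taking $v=1$ shows that $\psi$ is trivial on the multiples of $2q$, and hence on $\Q_{>0}$. Then $\chi$ is trivial as well. So $\cX$ consists of the trivial pair alone, and $q_\varphi=1$.

\begin{remark}
For $\sigma$ this argument is unavailable, because $\sigma(p^2)/\sigma(p)\ne p$. One would get $q_\sigma=1$, with no other change to the proof, by showing that no nontrivial pair satisfies $\psi(p+1)\chi(p)=1$ for all large primes $p$. This is a problem of parity type, since $\psi$ could be the Liouville function. Recent work on the M\"obius function at shifted primes \cite{lww} suggests that it is within reach, but we have not proved it.
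\end{remark}

\end{document}
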